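# Markov processes on partitions and martingales with rank one jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Borodin and Olshanski that the Markov dynamics attached to the z-measures is determinantal, with the extended hypergeometric kernel. The proof covers all admissible parameters and all time inhomogeneous versions of the dynamics. The $n$th correlation function is obtained from one $n\times n$ matrix of martingales. The jumps of this matrix have rank at most one, so its determinant is a martingale too. The same argument shows that the process started from a fixed Young diagram is determinantal.

## Introduction

The z-measures are probability measures on Young diagrams which come from harmonic analysis on the infinite symmetric group [KOV]. Their correlation functions are determinants [BO1]. In [BO3], Borodin and Olshanski attached Markov jump processes to these measures and proved that the space-time correlation functions are determinants as well. This is Theorem A of that paper, and its general form is Theorems 7.1–7.3 there. Our purpose is to prove the general form in a simpler way. We do not discuss the scaling limits which are deduced from it in [BO3].

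We first recall the model. Let $\mathbb Y$ be the set of Young diagrams. For $\lambda\in\mathbb Y$, let $|\lambda|$ be the number of boxes and $\dim\lambda$ the number of standard tableaux. The *content* of a box $(i,j)$ is $j-i$. Put
$$
d(\lambda)=\frac{\dim\lambda}{|\lambda|!},\qquad (z)_\lambda=\prod_{(i,j)\in\lambda}(z+j-i).
$$
A pair $(z,z')$ is *admissible* in the following three cases:

- $z'=\bar z\notin\mathbb R$;
- $z,z'\in(k,k+1)$ for some $k\in\mathbb Z$;
- one parameter is an integer $k\ne0$, and the other is real, of the same sign, and of modulus greater than $|k|-1$ (the *degenerate series*).

For an admissible pair and $0<\xi<1$, the z-measure is
$$
M_\xi(\lambda)=(1-\xi)^{zz'}\xi^{|\lambda|}(z)_\lambda(z')_\lambda\,d(\lambda)^2 .
$$
An *admissible curve* is a continuous, piecewise $C^1$ function $\xi(t)$ on an open interval, with values in $(0,1)$ and with $|\dot\xi|\le2\xi$. Set
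$$
\alpha=\frac{\xi+\dot\xi/2}{1-\xi},\qquad \beta=\frac{1-\dot\xi/(2\xi)}{1-\xi}.
$$
The Markov process $\Lambda(t)$ has law $M_{\xi(t)}$ at time $t$. Its jump rates are
$$
Q_{\lambda\mu}(t)=\begin{cases}\alpha\,(z+c)(z'+c)\,d(\mu)/d(\lambda),&\mu=\lambda\text{ plus a box of content }c,\\ \beta\,d(\mu)/d(\lambda),&\mu=\lambda\text{ minus a box}.\end{cases}\tag{0.1}
$$
Constant curves give the stationary processes.

Let $\mathbb Z'=\mathbb Z+\frac12$ and $X(\lambda)=\{\lambda_i-i+\frac12: i\ge1\}\subset\mathbb Z'$. We call the points of $X(\lambda)$ *particles*. A jump moves one particle to a vacant neighboring site. For distinct points $\mathbf x_i=(t_i,x_i)$ of space-time, put
$$
\rho_n(\mathbf x_1,\dots,\mathbf x_n)=\operatorname{Prob}\{x_i\in X(\Lambda(t_i))\text{ for }i=1,\dots,n\}.
$$
A function $K$ is a *correlation kernel* if $\rho_n=\det[K(\mathbf x_i;\mathbf x_j)]_{i,j=1}^n$ for all $n$.

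**Theorem A (Part 1).** *For every admissible pair and every admissible curve, $\Lambda$ has the correlation kernel*
$$
\begin{aligned}
\widehat K(s,x;t,y)=\frac{\sqrt{(1-\zeta^2)(1-\eta^2)}}{(2\pi i)^2}\oint_{C_1}\oint_{C_2}&\frac{(1-\zeta\omega_1)^{-z'}(1-\zeta/\omega_1)^{z}(1-\eta\omega_2)^{-z}(1-\eta/\omega_2)^{z'}}{e^{s-t}(\omega_1-\zeta)(\omega_2-\eta)-(1-\zeta\omega_1)(1-\eta\omega_2)}\\
&\times\omega_1^{-x-\frac12}\omega_2^{-y-\frac12}\,d\omega_2\,d\omega_1 ,
\end{aligned}\tag{0.2}
$$
*where $\zeta=\sqrt{\xi(s)}$, $\eta=\sqrt{\xi(t)}$, and the powers take their principal values. The contours are simple, positively oriented, and subject only to the following conditions:*

- *$C_1$ encloses $[0,\zeta]$ and avoids $[1/\zeta,\infty)$, while $C_2$ encloses $[0,\eta]$ and avoids $[1/\eta,\infty)$;*
- *for each $\omega_1\in C_1$, the zero of the denominator in $\omega_2$ lies inside $C_2$ if $s\ge t$, and outside $C_2$ (possibly at infinity) if $s<t$.*

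The second form of the kernel involves the Gauss hypergeometric function $F$. For $a,x\in\mathbb Z'$, set
$$
\chi_a(x;\xi)=\xi^{\frac{x+a}2}(1-\xi)^{\frac{z+z'}2-a}\,\frac{F\bigl(a+\frac12-z,\;a+\frac12-z';\;x+a+1;\;\frac{\xi}{\xi-1}\bigr)}{\Gamma(x+a+1)},
$$
$$
\psi_a(x;\xi)=\left(\frac{\Gamma(z+x+\frac12)\Gamma(z'+x+\frac12)}{\Gamma(z-a+\frac12)\Gamma(z'-a+\frac12)}\right)^{1/2}\chi_a(x;\xi).
$$

**Theorem A (Part 2).** *Outside the degenerate series, $\Lambda$ also has the correlation kernel*
$$
\underline K(s,x;t,y)=\pm\sum_{a=\frac12,\frac32,\dots}e^{-a|s-t|}\,\psi_{\pm a}(x;\xi(s))\,\psi_{\pm a}(y;\xi(t)),
$$
*with the upper signs for $s\ge t$ and the lower signs for $s<t$. More precisely, $\underline K=\dfrac{\gamma(s,x)}{\gamma(t,y)}\widehat K$, where*
$$
\gamma(t,x)=e^{t/2}(1-\xi(t))^{\frac{z'-z}2}\,\gamma_0(x),\qquad \gamma_0(x)=\frac{\sqrt{\Gamma(z+x+\frac12)\Gamma(z'+x+\frac12)}}{\Gamma(z'+x+\frac12)}.
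$$

Here is the idea of the proof. We use the particles of $\lambda$ as interpolation nodes for a certain space of functions on $\mathbb Z'$. When one particle moves, the interpolation operator $\Pi_\lambda$ changes by a rank one operator divided by a pivot. The rate of this move is the same pivot times a coefficient of a difference operator. The pivots cancel, and therefore suitable matrix elements of $\Pi_{\Lambda(t)}$ are martingales. A determinant is affine along rank one directions, so determinants of these matrix elements are martingales as well. One such determinant starts from $\det[K(\mathbf x_i;\mathbf x_j)]$ at time $-\infty$. At each time $t_k$ it loses a row and a column, and gains as a factor the indicator that $x_k$ is occupied.

Two other approaches to Theorem A are known to us. The proof in [BO3] first treats integral $z$. It finds the transition matrix through Meixner polynomials and applies the Eynard–Mehta theorem [EM]. It then reaches general $z$ by analytic continuation, which is justified by factoring the transition matrix through auxiliary nonstationary processes.

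The other approach extends Okounkov's computation of the static correlations in the fermionic Fock space [Ok]. There one has to exponentiate the unbounded Kerov $\mathfrak{sl}_2$ operators, identify the result with the Markov semigroup, and apply Wick's theorem. This was proposed in [BO3] and, according to Petrov, carried out by Olshanski in an unpublished manuscript, which we have not seen. Petrov [Pe] gives a complete version for the analogous stationary process on strict partitions.

Our proof contains none of these steps. It works directly with the jump rates at the given parameters, and it does not assume the static theorem. Its one estimate on $\Pi_\lambda$ is an application of the Cauchy–Schwarz inequality. The operator $\Pi_\lambda$ and martingales of determinantal form have precedents in other settings, and we credit them in the comments to §4.

Section 1 collects what is needed about the process. In Section 2 we introduce two dual bases and the kernel, and in Section 3 the interpolation operators. Section 4 contains the proof of the determinantal formula. In Section 5 the kernel is brought to the two forms stated above.

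## 1. The Markov processes

In this section we check that $\Lambda$ is well defined and give two criteria for martingales. Throughout, $\zeta=\sqrt\xi$. Differential equations in time are understood away from the break points of the curve.

We use the following standard identities. For $w\in\mathbb C$, define $h_k$, $k\in\mathbb Z$, by the Taylor expansion $(1-\zeta\omega)^{-w}=\sum_k h_k\omega^k$. The hook-content, Jacobi–Trudi and Cauchy formulas [Ma, I.3–I.4] give
$$
\sigma_\lambda(w):=\zeta^{|\lambda|}(w)_\lambda d(\lambda)=\det[h_{\lambda_i-i+j}]_{i,j=1}^N,\qquad \sum_\lambda\sigma_\lambda(w)\sigma_\lambda(w')=(1-\xi)^{-ww'},\tag{1.1}
$$
where $N$ is at least the number of rows of $\lambda$. In particular, $M_\xi(\lambda)=(1-\xi)^{zz'}\sigma_\lambda(z)\sigma_\lambda(z')$ has total mass one. We also have
$$
\sum_{\mu=\lambda+\square}(z+c)(z'+c)\frac{d(\mu)}{d(\lambda)}=zz'+|\lambda|,\qquad \sum_{\mu=\lambda-\square}\frac{d(\mu)}{d(\lambda)}=|\lambda|.\tag{1.2}
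$$
The first identity is the coherency of the z-measures [KOV], [BO2]. The second is the recurrence for standard tableaux.

The support $\mathbb Y^*$ of $M_\xi$ does not depend on $\xi$, and no jump leaves it. We take it as the state space. The diagonal of $Q$ is defined by $\sum_\mu Q_{\lambda\mu}=0$.

Let $P(s,t)$ be the transition matrix of the minimal process with these rates [Fe]. For a probability vector $\pi$, the vector $\pi P(s,t)$ is the smallest nonnegative solution of the forward equation $\dot\pi_t=\pi_tQ(t)$, $\pi_s=\pi$.

**Lemma 1.1.** *The process does not explode, and $M_{\xi(s)}P(s,t)=M_{\xi(t)}$.*

*Proof.* By (1.2), boxes are added at total rate $\alpha(zz'+|\lambda|)$. Comparison with a linear pure birth process shows that finitely many boxes are added during a compact time interval. Hence there are finitely many jumps.

If $\mu$ is $\lambda$ plus a box of content $c$, then $M_\xi(\mu)/M_\xi(\lambda)=\xi(z+c)(z'+c)d(\mu)^2/d(\lambda)^2$. Together with (1.2), this gives
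$$
\sum_{\mu\ne\lambda}M_\xi(\mu)Q_{\mu\lambda}=\Bigl(\frac\alpha\xi|\lambda|+\beta\xi(zz'+|\lambda|)\Bigr)M_\xi(\lambda),\qquad -Q_{\lambda\lambda}=\alpha(zz'+|\lambda|)+\beta|\lambda|.\tag{1.3}
$$
Since $\alpha/\xi-\beta=\dot\xi/(\xi(1-\xi))$, we obtain
$$
(M_\xi Q)(\lambda)=\dot\xi\Bigl(\frac{|\lambda|}\xi-\frac{zz'}{1-\xi}\Bigr)M_\xi(\lambda)=\frac{d}{dt}M_\xi(\lambda).
$$
By minimality, $M_{\xi(s)}P(s,t)\le M_{\xi(t)}$. Both sides have mass one, so they are equal. ∎

Let $\Phi(t,\lambda)$ be continuous and piecewise $C^1$ in $t$. We call $\Phi$ *space-time harmonic* if $\partial_t\Phi(t,\lambda)+\sum_\mu Q_{\lambda\mu}(t)\Phi(t,\mu)=0$ for all $\lambda\in\mathbb Y^*$. Set
$$
\|\Phi\|_t=\sum_{\lambda\in\mathbb Y^*}(1+|\lambda|)\,M_{\xi(t)}(\lambda)\,|\Phi(t,\lambda)|.
$$

**Lemma 1.2.** *If $\Phi$ is space-time harmonic on $[s,t]$ and $\|\Phi\|_u$ is bounded for $u\in[s,t]$, then $\mathbb E[\Phi(t,\Lambda(t))\mid\Lambda(s)=\kappa]=\Phi(s,\kappa)$ for all $\kappa\in\mathbb Y^*$.*

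*Proof.* Put $\pi_u(\lambda)=P_{\kappa\lambda}(s,u)$. The forward equation gives
$$
\frac d{du}\bigl(\pi_u(\lambda)\Phi(u,\lambda)\bigr)=\sum_\mu\pi_u(\mu)Q_{\mu\lambda}\Phi(u,\lambda)-\sum_\mu\pi_u(\lambda)Q_{\lambda\mu}\Phi(u,\mu).
$$
Integrate over $u$ and sum over $\lambda$. Lemma 1.1 implies $\pi_u\le M_{\xi(u)}/M_{\xi(s)}(\kappa)$. So, by (1.3), the absolute values of the terms of each double series add up to at most $\mathrm{const}\cdot\|\Phi\|_u$. The two series therefore cancel. ∎

**Lemma 1.3.** *Let $L(t,\lambda)$ be a finite square matrix with space-time harmonic entries. Assume that $L(t,\mu)-L(t,\lambda)$ has rank at most one whenever $\mu$ and $\lambda$ differ by a box. Then $\det L$ is space-time harmonic.*

*Proof.* If $R$ has rank at most one, then $\det(L+R)-\det L=\operatorname{tr}(\operatorname{adj}L\cdot R)$. Also $\partial_t\det L=\operatorname{tr}(\operatorname{adj}L\cdot\partial_tL)$. Since the rows of $Q$ sum to zero,
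$$
(\partial_t+Q)\det L=\operatorname{tr}\bigl(\operatorname{adj}L\cdot(\partial_t+Q)L\bigr)=0.\qquad∎
$$

## 2. Two dual bases on the lattice

Here we define the kernel in the form used in the proof. In this section $z,z'$ may be any complex numbers, and a prime on a function means that $z$ and $z'$ are interchanged.

Let $\mathcal S$ be the space of functions on $\mathbb Z'$ which decrease faster than any power. We identify it with the space of smooth functions on the circle $|\omega|=1$ by setting $f[\omega]=\sum_xf(x)\omega^{x-1/2}$. The bilinear form $\langle g,f\rangle=\sum_xg(x)f(x)$ is then the mean of $g[1/\omega]f[\omega]$ over the circle. Let $\mathcal S_-\subset\mathcal S$ consist of the series in $\omega^{-1},\omega^{-2},\dots$

For $a\in\mathbb Z'$, define $\phi_a[\omega]=G(\omega)e_a[\omega]$, where
$$
G(\omega)=(1-\xi)^{\frac{z'-z}2}(1-\zeta\omega)^{-z'}(1-\zeta/\omega)^z,\qquad e_a[\omega]=\frac{\sqrt{1-\xi}}{\omega-\zeta}\,m(\omega)^{a-\frac12},\qquad m(\omega)=\frac{1-\zeta\omega}{\omega-\zeta}.
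$$
Up to normalization, these are the integrands of [BO3, (2.4)]. We write $\phi_a(t,x)$ for $\phi_a(x)$ at $\xi=\xi(t)$.

**Proposition 2.1.** (i) *We have $\langle\phi'_a,\phi_b\rangle=\delta_{ab}$. Every $f\in\mathcal S$ has the expansion $f=\sum_a\langle\phi'_a,f\rangle\phi_a$, whose coefficients decrease faster than any power of $|a|$. In particular,*
$$
\sum_{a\in\mathbb Z'}\phi_a(x)\phi'_a(y)=\delta_{xy}.\tag{2.1}
$$
(ii) *The space $W=\{f\in\mathcal S:\langle\phi'_a,f\rangle=0\text{ for all }a<0\}$ equals $(1-\zeta\omega)^{-z'}\mathcal S_-$.*

*Proof.* The map $m$ is a diffeomorphism of the circle, with $|dm/d\omega|=(1-\xi)/|\omega-\zeta|^2$. So the $e_a$ are the Fourier basis in the variable $m$, transported by a unitary change of variable. They form an orthonormal basis in which smooth functions have rapidly decreasing coefficients. The values $e_a(x)$ are real, so this basis is orthonormal for $\langle\,\cdot,\cdot\,\rangle$ too. Since $G'(1/\omega)=1/G(\omega)$, we have $\langle\phi'_a,f\rangle=\langle e_a,f/G\rangle$. This proves (i).

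For $a>0$ we have $e_a\in\mathcal S_-$, and for $a<0$ the function $e_a[\omega]$ is holomorphic in the unit disc. Hence $W=G\,\mathcal S_-$. Multiplication by $(1-\zeta/\omega)^{\pm z}$ preserves $\mathcal S_-$, which proves (ii). ∎

Introduce the difference operators
$$
(S^+f)(x)=(z+x+\tfrac12)f(x+1),\qquad (S^-f)(x)=(z'+x-\tfrac12)f(x-1),
$$
$$
B(t)=\frac1{1-\xi}\Bigl((\zeta+\dot\zeta)S^++(\zeta-\dot\zeta)S^--(1+\xi)x-\xi(z+z')\Bigr).
$$
We write $(Bf)(x)=\sum_yB(x,y)f(y)$ and consider the pair of equations
$$
\dot f=-Bf,\qquad \dot g=B^{\mathsf T}g.\tag{2.2}
$$

**Proposition 2.2.** *The functions $f=e^{-at}\phi_a(t,\cdot)$ and $g=e^{at}\phi'_a(t,\cdot)$ solve (2.2).*

*Proof.* The transpose $B^{\mathsf T}$ is obtained from $B$ by interchanging $z,z'$ and changing the sign of $\dot\zeta$. So both claims follow from the identities
$$
\bigl(\zeta S^++\zeta S^--(1+\xi)x-\xi(z+z')\bigr)\phi_a=(1-\xi)a\,\phi_a,\qquad (1-\xi)\,\partial_\zeta\phi_a=(S^--S^+)\phi_a .\tag{2.3}
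$$
Put $p=z'-a+\frac12$ and $q=z-a-\frac12$. Then
$$
V:=\sum_x\phi_a(x)\omega^{x+a}=(1-\xi)^{\frac{p-q}2}(1-\zeta\omega)^{-p}(1-\zeta/\omega)^q.\tag{2.4}
$$
Let $\theta=\omega\,\partial_\omega$. On such generating series, $S^+$, $S^-$ and $x$ act as $\omega^{-1}(\theta+q)$, $\omega(\theta+p)$ and $\theta-a$. Logarithmic differentiation gives
$$
\frac{\theta V}V=\frac{p\,\zeta\omega}{1-\zeta\omega}+\frac{q\,\zeta}{\omega-\zeta}.
$$
Multiplying by $(1-\zeta\omega)(1-\zeta/\omega)$ turns the right side into $p\zeta\omega+q\zeta/\omega-(p+q)\xi$, and this is the first identity in (2.3). Both sides of the second identity become $(p/m-qm)V$. ∎

Now define
$$
K^\pm(s,x;t,y)=\pm\sum_{a:\ \pm a>0}e^{a(t-s)}\phi_a(s,x)\,\phi'_a(t,y),\tag{2.5}
$$
where $s\ge t$ for $K^+$ and $s\le t$ for $K^-$. Our kernel is $K=K^+$ for $s\ge t$ and $K=K^-$ for $s<t$. By (2.1),
$$
K^+(t,x;t,y)-K^-(t,x;t,y)=\delta_{xy}.\tag{2.6}
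$$

**Corollary 2.3.** *Fix $\mathbf x=(t,x)$. For $u\le t$, the functions $f(u)=K^-(u,\cdot\,;\mathbf x)$ and $g(u)=K^+(\mathbf x;u,\cdot)$ are continuous, piecewise $C^1$ solutions of (2.2) with values in $\mathcal S$. If the curve is defined and constant near $-\infty$, they tend to $0$ in $\mathcal S$ as $u\to-\infty$.*

*Proof.* Each term of the two series solves the corresponding equation, by Proposition 2.2. Since $|m|=1$ on the circle, every derivative of $\phi_a[\omega]$ and $\phi'_a[\omega]$ in $(\omega,\zeta)$ grows at most polynomially in $a$, locally uniformly in $\zeta$. The numbers $\phi_a(\mathbf x)$ and $\phi'_a(\mathbf x)$ decrease faster than any power, by Proposition 2.1(i) applied to $\delta_x$. The exponential factor is $e^{-|a|(t-u)}\le e^{-(t-u)/2}$. These bounds justify termwise differentiation and give the decay. ∎

## 3. Interpolation at the particles

The aim of this section is to produce space-time harmonic functions from the solutions of (2.2).

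For the degenerate series we assume, in §§3–4, that the parameters are ordered so that $z$ is an integer and $|z'|>|z|-1$. Then, for all three series, $\mathbb Y^*=\{\lambda:(z)_\lambda\neq0\}$, and $\sigma_\lambda:=\sigma_\lambda(z')$ does not vanish on $\mathbb Y^*$.

**Proposition 3.1.** *Let $\lambda\in\mathbb Y^*$.*

(i) *For every $f\in\mathcal S$ there is exactly one function $\Pi_\lambda f\in W$ which agrees with $f$ on $X(\lambda)$. The operator $\Pi_\lambda$ is continuous on $\mathcal S$ and depends smoothly on $\zeta$.*

(ii) *Write $\Pi_\lambda(y,x)=(\Pi_\lambda\delta_x)(y)$. Suppose that $X(\mu)$ is obtained from $X(\lambda)$ by deleting distinct particles $x_1,\dots,x_k$ and then filling distinct vacant sites $y_1,\dots,y_k$, some of which may have just been vacated. Then*
$$
\det[\Pi_\lambda(y_i,x_j)]_{i,j=1}^k=\pm\,\sigma_\mu/\sigma_\lambda ,
$$
*with the plus sign if $k=1$ and $|y_1-x_1|=1$. All other minors of $\Pi_\lambda$ vanish.*

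*Proof.* (i) Take $w=z'$ in (1.1). An element of $W$ has the form $(1-\zeta\omega)^{-z'}\sum_{j\ge1}b_j\omega^{-j}$, and its value at a site $y$ is $\sum_jh_{y+j-1/2}\,b_j$.

Let $N$ be at least the number of rows of $\lambda$. The particles with numbers $i>N$ fill all the sites $y<-N$. The functions $(1-\zeta\omega)^{\pm z'}$ are power series in $\omega$. So agreement with $f$ at these sites means exactly that, for $j>N$, the number $b_j$ is the coefficient of $\omega^{-j}$ in $(1-\zeta\omega)^{z'}f[\omega]$.

The first $N$ particles then give a linear system for $b_1,\dots,b_N$. Its matrix is $A=[h_{\lambda_i-i+j}]_{i,j=1}^N$, and $\det A=\sigma_\lambda\ne0$. This gives existence and uniqueness. Continuity and smoothness are clear from the construction.

(ii) If $x\notin X(\lambda)$, then $\Pi_\lambda\delta_x=0$. So we may assume that the $x_j$ are distinct particles. Enlarge $N$ until all $x_j$ and $y_i$ exceed $-N$, and put $r(y)=(h_{y+j-1/2})_{j=1}^N$. The rows of $A$ are the vectors $r(x)$ for the first $N$ particles $x$. If $x$ is the $i$th of them, then $\Pi_\lambda(y,x)$ is the $i$th entry of $r(y)A^{-1}$.

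By Cramer's rule, the minor equals $\det\tilde A/\det A$, where $\tilde A$ is $A$ with each row $r(x_j)$ replaced by $r(y_j)$. Either $\tilde A$ has a repeated row, or it is the Jacobi–Trudi matrix of $\mu$ up to the order of its rows. A move to a neighboring site does not change the order. ∎

**Corollary 3.2.** *There is a locally bounded function $C(\xi)$ on $(0,1)$ such that, for all $f_j,g_j\in\mathcal S$,*
$$
\Bigl\|\det\bigl[\langle g_i,\Pi_\lambda f_j\rangle\bigr]_{i,j=1}^k\Bigr\|_t\le C(\xi(t))\prod_{j=1}^k\|f_j\|_{\ell^1}\|g_j\|_{\ell^1}.
$$

*Proof.* By multilinearity and continuity it is enough to take $f_j=\delta_{x_j}$ and $g_i=\delta_{y_i}$. For fixed $x_j,y_i$, the partially defined map $\lambda\mapsto\mu$ of Proposition 3.1(ii) is injective. Since $M_\xi(\lambda)\le|\sigma_\lambda(z)\sigma_\lambda(z')|$, the norm is at most
$$
\sum_\lambda(1+|\lambda|)\,|\sigma_\lambda(z)\sigma_\mu(z')|\le\Bigl(\sum_{\lambda\in\mathbb Y}(1+|\lambda|)^2|\sigma_\lambda(z)|^2\Bigr)^{1/2}\Bigl(\sum_{\mu\in\mathbb Y}|\sigma_\mu(z')|^2\Bigr)^{1/2}.
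$$
By (1.1), the last two sums equal $(1+\xi\partial_\xi)^2(1-\xi)^{-|z|^2}$ and $(1-\xi)^{-|z'|^2}$. ∎

From now on, $W$ and $\Pi_\lambda$ depend on time through $\xi(t)$.

**Lemma 3.3.** *Let $\lambda,\mu\in\mathbb Y^*$, where $\mu$ is obtained from $\lambda$ by moving a particle from $x$ to $y=x\pm1$. Then*
$$
Q_{\lambda\mu}=B(x,y)\,\Pi_\lambda(y,x),\qquad \Pi_\mu f-\Pi_\lambda f=\frac{(f-\Pi_\lambda f)(y)}{\Pi_\lambda(y,x)}\;\Pi_\lambda\delta_x .\tag{3.1}
$$
*In particular, $\Pi_\mu-\Pi_\lambda$ has rank one.*

*Proof.* We have $\Pi_\lambda(y,x)=\sigma_\mu/\sigma_\lambda\ne0$. If $y=x+1$, a box of content $c=x+\frac12$ is added, and
$$
B(x,y)\frac{\sigma_\mu}{\sigma_\lambda}=\frac{(\zeta+\dot\zeta)(z+c)}{1-\xi}\cdot\zeta(z'+c)\frac{d(\mu)}{d(\lambda)}.
$$
If $y=x-1$, a box of content $c=x-\frac12$ is removed, and
$$
B(x,y)\frac{\sigma_\mu}{\sigma_\lambda}=\frac{(\zeta-\dot\zeta)(z'+c)}{1-\xi}\cdot\frac{1}{\zeta(z'+c)}\frac{d(\mu)}{d(\lambda)}.
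$$
Since $\dot\xi=2\zeta\dot\zeta$, these are the rates (0.1).

For the second formula, add its right side to $\Pi_\lambda f$. The result lies in $W$ and agrees with $f$ both on $X(\lambda)\setminus\{x\}$ and at $y$. Hence it is $\Pi_\mu f$. ∎

**Proposition 3.4.** *If $f$ and $g$ are $\mathcal S$-valued solutions of (2.2), then $\langle g,\Pi_\lambda f\rangle$ is space-time harmonic.*

*Proof.* Fix $\lambda$. Put $v=\Pi_\lambda f$ and $\varepsilon=f-v$, so that $\varepsilon$ vanishes on $X(\lambda)$ at all times. Multiply the two formulas (3.1) and sum over all moves:
$$
\sum_\mu Q_{\lambda\mu}\Pi_\mu f=\sum_{x\in X(\lambda)}\ \sum_{y\notin X(\lambda)}B(x,y)\,\varepsilon(y)\,\Pi_\lambda\delta_x=\Pi_\lambda(B\varepsilon).\tag{3.2}
$$
The middle sum is finite. In the degenerate series it also contains moves which leave $\mathbb Y^*$. These add a box with $z+c=0$, so they have $B(x,y)=0$ and contribute nothing.

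Next, differentiate the relations $\langle e^{at}\phi'_a,v\rangle=0$, $a<0$. By Proposition 2.2, this gives $\dot v+Bv\in W$. On the other hand, $\dot v+Bv=-\dot\varepsilon-B\varepsilon$, which agrees with $-B\varepsilon$ on $X(\lambda)$. Therefore
$$
\dot v+Bv=-\Pi_\lambda(B\varepsilon).\tag{3.3}
$$
Adding (3.2) and (3.3), we get $(\partial_t+Q)\Pi_\lambda f=-Bv$. Hence
$$
(\partial_t+Q)\langle g,\Pi_\lambda f\rangle=\langle B^{\mathsf T}g,v\rangle-\langle g,Bv\rangle=0.\qquad∎
$$

## 4. Dynamical correlation functions

We now prove the determinantal formula, first for the process started from a given diagram. Fix distinct points $\mathbf x_j=(t_j,x_j)$, numbered so that $t_1\le\dots\le t_n$. For $u\le t_j$, put
$$
f_j(u)=K^-(u,\cdot\,;\mathbf x_j),\qquad g_j(u)=K^+(\mathbf x_j;u,\cdot).
$$
For $u\le\min(t_i,t_j)$, put
$$
L_{ij}(u,\lambda)=K(\mathbf x_i;\mathbf x_j)-\langle g_i(u),\Pi_\lambda(u)f_j(u)\rangle .
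$$

**Theorem 4.1.** *For $u\le t_1$ and $\lambda\in\mathbb Y^*$,*
$$
\operatorname{Prob}\{x_i\in X(\Lambda(t_i))\text{ for all }i\mid\Lambda(u)=\lambda\}=\det[L_{ij}(u,\lambda)]_{i,j=1}^n .
$$

*Proof.* For $u\le t_k$, let $\Delta_k(u,\lambda)=\det[L_{ij}(u,\lambda)]_{i,j=k}^n$, and let $\Delta_{n+1}=1$.

The entries $L_{ij}$ are space-time harmonic by Corollary 2.3 and Proposition 3.4. By Lemmas 3.3 and 1.3, so is $\Delta_k$. Expanding the determinant of a difference, we write $\Delta_k$ as a linear combination, with constant coefficients, of $1$ and the minors of $[\langle g_i,\Pi_\lambda f_j\rangle]$. By Corollary 3.2, $\|\Delta_k\|_u$ is therefore locally bounded. Lemma 1.2 gives
$$
\Delta_k(u,\lambda)=\mathbb E\bigl[\Delta_k(t_k,\Lambda(t_k))\mid\Lambda(u)=\lambda\bigr].\tag{4.1}
$$
We claim that
$$
\Delta_k(t_k,\lambda)=\mathbf 1\{x_k\in X(\lambda)\}\cdot\Delta_{k+1}(t_k,\lambda).\tag{4.2}
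$$
In the two cases below, everything is evaluated at $u=t_k$.

*Let $x_k\in X(\lambda)$.* We have $g_k=\sum_{a>0}\phi_a(x_k)\phi'_a$. By Proposition 2.1, $\langle g_k,v\rangle=v(x_k)$ for all $v\in W$. Hence $\langle g_k,\Pi_\lambda f_j\rangle=(\Pi_\lambda f_j)(x_k)=f_j(x_k)$, and for $j\ge k$
$$
L_{kj}=K(\mathbf x_k;\mathbf x_j)-K^-(\mathbf x_k;\mathbf x_j)=\delta_{kj}.
$$
The last equality is the definition of $K$ if $t_j>t_k$, and it is (2.6) if $t_j=t_k$. So the first row of the matrix is $(1,0,\dots,0)$.

*Let $x_k\notin X(\lambda)$.* By (2.1), the function $f_k+\delta_{x_k}=\sum_{a>0}\phi'_a(x_k)\phi_a$ lies in $W$. It agrees with $f_k$ on $X(\lambda)$, so it equals $\Pi_\lambda f_k$. Also $\langle g_i,f_k\rangle=0$, because $g_i$ involves only the $\phi'_a$ with $a>0$ and $f_k$ only the $\phi_a$ with $a<0$. Hence, for $i\ge k$,
$$
L_{ik}=K(\mathbf x_i;\mathbf x_k)-g_i(x_k)=K(\mathbf x_i;\mathbf x_k)-K^+(\mathbf x_i;\mathbf x_k)=0.
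$$
So the first column vanishes. This proves (4.2).

By (4.1), (4.2) and the Markov property, descending induction on $k$ gives
$$
\Delta_k(u,\lambda)=\operatorname{Prob}\{x_i\in X(\Lambda(t_i))\text{ for all }i\ge k\mid\Lambda(u)=\lambda\},\qquad u\le t_k.
$$
The case $k=1$ is the theorem. ∎

**Corollary 4.2.** *The function $K$ is a correlation kernel of $\Lambda$.*

*Proof.* Replace the curve by the constant $\xi(t_1)$ on $(-\infty,t_1]$. This changes neither $\rho_n$ nor the numbers $K(\mathbf x_i;\mathbf x_j)$. By Theorem 4.1, $\rho_n=\mathbb E\,\Delta_1(u,\Lambda(u))$ for every $u\le t_1$.

The difference $\Delta_1-\det[K(\mathbf x_i;\mathbf x_j)]$ is a fixed linear combination of minors of positive order of $[\langle g_i,\Pi_\lambda f_j\rangle]$. By Corollaries 2.3 and 3.2, their expectations tend to zero as $u\to-\infty$. ∎

*Comments.* 1. The random interpolation projection is a known object for static determinantal measures. That its mean is the correlation kernel goes back to Kirchhoff; see Lyons [Ly]. Kassel and Lévy [KL] extend this to all minors, in finite rank, using the form of Cramer's rule which appears in Proposition 3.1. A related property of the static z-measures is their Giambelli compatibility [BOS]. The second formula in (3.1) is the usual exchange step of linear algebra, and the determinant identity in Lemma 1.3 is classical.

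2. The closest dynamical precedent is Katori's method [Ka]. It uses Lagrange interpolation at the initial configuration to show that finite systems of noncolliding diffusions are determinantal. The determinants there are martingales for independent particles and serve as a change of measure. Ours are martingales for the interacting process itself, because of its rank one jumps. Kernels whose exterior powers are martingales also occur in the work of Bufetov, Qiu and Shamov [BQS], where the filtration comes from conditioning in space.

## 5. The extended hypergeometric kernel

It remains to rewrite the series (2.5). No probability is involved. The geometric and binomial summations below are the same as in [BO3, §§2, 7].

*Proof of Theorem A.* Let $z,z'$ first be arbitrary complex numbers, and put $\zeta=\sqrt{\xi(s)}$, $\eta=\sqrt{\xi(t)}$. In both factors of (2.5) substitute
$$
\phi_a(x)=\frac1{2\pi i}\oint\phi_a[\omega]\,\omega^{-x-\frac12}\,d\omega .
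$$
Use circles of radius slightly greater than $1$ if $s\ge t$, and slightly less than $1$ if $s<t$. The index $a$ enters the integrand only through $\varrho^{\,a-1/2}$, where
$$
\varrho=e^{t-s}\,\frac{(1-\zeta\omega_1)(1-\eta\omega_2)}{(\omega_1-\zeta)(\omega_2-\eta)}.
$$
The map $m$ interchanges the inside and the outside of the unit circle. So $|\varrho|<1$ in the first case and $|\varrho|>1$ in the second. In both cases $\pm\sum_{\pm a>0}\varrho^{\,a-1/2}$ converges uniformly to $(1-\varrho)^{-1}$. This gives
$$
K(s,x;t,y)=e^{\frac{s-t}2}\Bigl(\frac{1-\xi(s)}{1-\xi(t)}\Bigr)^{\frac{z'-z}2}\,\widehat K(s,x;t,y),\tag{5.1}
$$
with our circles as the contours. They satisfy the conditions of Part 1.

Any other allowed contours give the same integral. Indeed, the denominator in (0.2) vanishes at $\omega_2=\tau(\omega_1)$, where $\tau$ is a Möbius map with $\tau(\zeta)=1/\eta$ and $\tau(1/\zeta)=\eta$. For $s\ge t$, the conditions imply that $\tau$ maps the closed exterior of $C_1$ into the interior of $C_2$. So both contours can be enlarged freely within their slit planes. For $s<t$, the map $\tau$ sends the closed interior of $C_1$ into the exterior of $C_2$, so both contours can be shrunk freely. In either case, any two allowed pairs can be deformed into a common one.

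Next, let $z,z'$ be nonintegral, and put $k=x+a$. The binomial expansion of (2.4) gives
$$
\phi_a(x)=(1-\xi)^{\frac{p-q}2}\sum_{l\ge0}\frac{\Gamma(p+k+l)\,(-q)_l}{\Gamma(p)\,\Gamma(k+l+1)\,l!}\,\zeta^{k+2l}
=(1-\xi)^{\frac{p-q}2}\zeta^k\,\frac{\Gamma(p+k)}{\Gamma(p)}\,\frac{F(p+k,-q;k+1;\xi)}{\Gamma(k+1)},
$$
where $(-q)_l$ is the rising factorial. Pfaff's transformation [Er, 2.9] replaces the last hypergeometric function by $(1-\xi)^qF\bigl(1-p,-q;k+1;\frac\xi{\xi-1}\bigr)$. Thus
$$
\phi_a(x)=\frac{\Gamma(z'+x+\frac12)}{\Gamma(z'-a+\frac12)}\,\chi_a(x;\xi).\tag{5.2}
$$
Since $\chi_a$ is symmetric in $z,z'$, it follows that
$$
\phi_a(s,x)\,\phi'_a(t,y)=\frac{\Gamma(z'+x+\frac12)\,\Gamma(z+y+\frac12)}{\Gamma(z-a+\frac12)\,\Gamma(z'-a+\frac12)}\,\chi_a(x;\xi(s))\,\chi_a(y;\xi(t)).\tag{5.3}
$$

Multiplying a kernel by a factor of the form $b(s,x)/b(t,y)$ does not change its principal minors. So Corollary 4.2 and (5.1) prove Part 1, provided that degenerate parameters are ordered as in §3. By (5.1) and (5.3), interchanging nonintegral $z,z'$ multiplies $\widehat K$ by such a factor. Since (0.2) is continuous in $(z,z')\in\mathbb C^2$, its principal minors are symmetric in $z,z'$ everywhere. The process is symmetric too, so the ordering does not matter.

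Outside the degenerate series, (5.3) says that
$$
\psi_a(x;\xi(s))\,\psi_a(y;\xi(t))=\frac{\gamma_0(x)}{\gamma_0(y)}\,\phi_a(s,x)\,\phi'_a(t,y).
$$
Hence $\underline K=\frac{\gamma_0(x)}{\gamma_0(y)}K$. Together with (5.1), this proves Part 2. ∎

*Comments.* 1. By (5.2), $\psi_a=c_a\gamma_0\phi_a=\phi'_a/(c_a\gamma_0)$ as functions on $\mathbb Z'$, for certain constants $c_a$. So Proposition 2.1 shows that the real functions $\psi_a$ form an orthonormal basis of $\ell^2(\mathbb Z')$. The first identity in (2.3), conjugated by $\gamma_0$, is the eigenvalue equation $D\psi_a=(1-\xi)a\psi_a$ of [BO3].

2. The ratio $\gamma_0(x)/\gamma_0(y)$ is denoted by $\varphi_{z,z'}(x,y)$ in [BO3]. The reflection formula for the gamma function turns it into the gamma prefactor printed in the introduction of that paper.

3. Formulas (7.3)–(7.4) in the arXiv version of [BO3] differ from ours in two places. The power of $(1-\xi(s))/(1-\xi(t))$ in (5.1) is omitted there, which affects no correlation function. The constant in (0.2) is printed there as $\sqrt{(1-\zeta)(1-\eta)}$. This is a misprint, since the stationary formula of the same paper has the constant $1-\xi$, as ours does.
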